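\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}
\def\frkD{\mathfrak D}\def\frkf{\mathfrak f}\def\calo{\mathcal O}
\def\bfe{\mathbf e}\def\Sp{\mathrm{Sp}}\def\SL{\mathrm{SL}}
\def\ord{\operatorname{ord}}\def\diag{\operatorname{diag}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main_theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Maass relations and the Ikeda lift]{A short proof that Maass relations characterize the Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

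\begin{abstract}
Kohnen conjectured that a Siegel cusp form of degree $2n$ which satisfies his generalized Maass relations is a linear combination of Ikeda lifts. This was proved by Kohnen and Kojima for $n\equiv0,1\pmod4$ and by Yamana for the remaining $n$. We give a short proof for all $n$ which needs neither newform theory nor a structure theorem for Jacobi forms. The form of half-integral weight is obtained by inverting $U(\ell^2)-\ell^k$ for $\ell=3$ and $\ell=5$.
\end{abstract}
\maketitle

\section*{\bf Introduction}

In this note we simplify the proof that the span of the Ikeda lifts is cut out by Kohnen's linear relations.

Let $n$ and $k$ be positive integers of the same parity. Ikeda \cite{Ik} lifted Hecke eigenforms in $S_{2k}(\SL_2(\ZZ))$ to $S_{k+n}(\Sp_{2n}(\ZZ))$, and Kohnen \cite{Ko} rewrote the lifting as a linear map $I_{n,k}$ on the plus space $S^+_{k+1/2}(4)$. It sends $\sum c(m)q^m$ to the form whose $h$-th Fourier coefficient is
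\[\sum_{d|\frkf_h}d^{k-1}\phi(d;h)c(d^{-2}D_h),\]
where $D_h=\det(2h)$ and the integers $\phi(d;h)$ are recalled in \S\ref{sec:1}. Kohnen conjectured the following converse.

\begin{main_theorem}[cf. Theorem \ref{thm:main}]
If the Fourier coefficients of $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ have this shape for some sequence $c$, then $F=I_{n,k}(g)$ for some $g\in S^+_{k+1/2}(4)$. The difference $\sum c(m)q^m-g$ is zero if $n\not\equiv2\pmod4$, and is a multiple of $\sum_{f\geq1}f^kq^{f^2}$ if $n\equiv2\pmod4$.
\end{main_theorem}

For $n\equiv0,1\pmod4$, Kohnen and Kojima \cite{KK} read off $g$ from a Fourier--Jacobi coefficient whose index has determinant $2$. For $n\equiv2,3\pmod4$ no such index exists, and Yamana \cite{Ya} worked with indices of determinant $2p$, where $p$ is any prime. He describes the relevant space of Jacobi forms completely, by means of his structure theorem for maximal indices and the newform theory of \cite{UY}. He then removes the new component with the help of the Ramanujan--Petersson bound. We know of no other proof in these cases.

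Our argument runs as follows. Adding up the theta components of a Fourier--Jacobi coefficient of determinant $2p$ shows that
\[G_p=\sum_m\left(1-\leg{(-1)^km}{p}\right)\bigl(c(m)-p^kc(p^{-2}m)\bigr)q^m\]
is a cusp form of level $4p$ (\S\ref{sec:3}). Put $C=\sum c(m)q^m$ and $R_\ell=U(\ell^2)-\ell^k$. For $\ell=3,5$ the series $C|R_\ell=G_\ell|U(\ell^2)$ is a cusp form of level $4\ell$. The operator $R_\ell$ is invertible on such forms, so $C|R_\ell=g_\ell|R_\ell$ with $g_\ell$ of level $4\ell$. Since $R_3$ and $R_5$ commute, we get $g_3=g_5$. A form of both level $12$ and level $20$ has level $4$, and this form is $g$ (\S\ref{sec:2}). The estimate which makes $R_\ell$ invertible also determines $C-g$ and shows that $F=I_{n,k}(g)$ (\S\ref{sec:4}).

We take from \cite{Ya} the indices of determinant $2p$, the series $G_p$, and the idea of comparing two primes through growth estimates and commuting operators. The new point is the inversion of $R_\ell$, which makes it unnecessary to know anything about the structure of the spaces involved. It resembles the Manin--Drinfeld argument. The use of the Shimura lift to exclude an eigenvalue of this size is also familiar; compare \cite{BK}. Besides the existence of $I_{n,k}$ and basic facts about theta series and half-integral weight, we use only the Shimura lift and Rankin's estimate for Fourier coefficients. No result of \cite{KK}, \cite{Ya} or \cite{UY} is assumed.

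\section*{\bf Notation}

Throughout, $n$ and $k$ are positive integers with $k\equiv n\pmod2$, and $p$ and $\ell$ are primes. We write $\bfe(z)=e^{2\pi\sqrt{-1}z}$ and $q=\bfe(\tau)$. The Fourier coefficients of $F$ and $g$ are $c_F(h)$ and $c_g(m)$. Let $\frkD_k$ be the set of integers $m\geq1$ with $(-1)^km\equiv0,1\pmod4$. Functions on $\frkD_k$ are extended by zero to $\QQ$. For $m\in\frkD_k$ we write $\epsilon_p(m)$ for the Kronecker symbol $\leg{(-1)^km}{p}$.

The set of positive definite half-integral symmetric matrices of size $2n$ is $T^+_{2n}$. For $h\in T^+_{2n}$ we put $D_h=\det(2h)\in\frkD_k$, and $\frkf_h$ is the positive integer for which $(-1)^nD_h/\frkf_h^2$ is a fundamental discriminant or $1$. Thus $d|\frkf_h$ if and only if $d^{-2}D_h\in\frkD_k$. An even matrix is an integral symmetric matrix with even diagonal. We put $S(x,y)={}^txSy$ and $S[x]=S(x,x)$.

\section{\bf Main Theorem}\label{sec:1}

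We recall the definition of $\phi$ from \cite{Ko}, in the language of lattices. Fix $h\in T^+_{2n}$ and put $Q(x)=h[x]$. Call a lattice $\Lambda$ of rank $2n$ over $\ZZ$ or $\ZZ_\ell$ \emph{integral} if $Q$ takes integral values on it. For such a lattice let $s$ be the dimension of the radical
\[\{x\in\Lambda/\ell\Lambda\mid Q(x+y)\equiv Q(y)\bmod\ell\text{ for all }y\}.\]
Put $\eta=1$ if the quotient by the radical is a (possibly empty) sum of hyperbolic planes, and $\eta=-1$ otherwise. Set
\[H_\ell(\Lambda;X)=\prod_{1\leq j<s/2}(1-\ell^{2j-1}X^2)\times
\begin{cases}1+\eta\ell^{(s-1)/2}X&\text{if $s>0$ is even,}\\1&\text{otherwise.}\end{cases}\]
For integral $\Lambda\supset\ZZ^{2n}$ put $\frkf_\Lambda=\frkf_h/[\Lambda:\ZZ^{2n}]$, and define $\rho_\Lambda$ by
\[\sum_{m\geq1}\rho_\Lambda(m)m^{-z}=\prod_{\ell|\frkf_\Lambda}(1-\ell^{-2z})H_\ell(\Lambda;\ell^{-z}).\]
Then, for $d|\frkf_h$,
\[\phi(d;h)=\sqrt d\,\sum_{t^2|d}\ \sum_{[\Lambda:\ZZ^{2n}]=t}\rho_\Lambda(t^{-2}d),\]
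where $\Lambda$ runs over integral lattices containing $\ZZ^{2n}$.

A lattice is specified by its completions, so $\phi(d;h)$ is multiplicative in $d$, with $\phi(1;h)=1$. If $e=\ord_\ell\frkf_h\geq1$, the definition reads
\begin{equation}\label{eq:phi}
\sum_{\mu=0}^e\frac{\phi(\ell^\mu;h)}{\ell^{\mu/2}}X^\mu\equiv(1-X^2)\sum_{i=0}^{e-1}X^{2i}\sum_{[\Lambda:\ZZ_\ell^{2n}]=\ell^i}H_\ell(\Lambda;X)
\end{equation}
modulo $X^{e+1}$. The lattices of index $\ell^e$ have been dropped because $2e\geq e+1$. In particular $\phi(\ell^\mu;h)$ depends only on the class of $h$ over $\ZZ_\ell$.

\begin{definition}
A function $c:\frkD_k\to\CC$ is a \emph{parameter} of a cusp form $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ if
\begin{equation}\label{eq:maass}
c_F(h)=\sum_{d|\frkf_h}d^{k-1}\phi(d;h)c(d^{-2}D_h)\qquad(h\in T^+_{2n}).
\end{equation}
\end{definition}

\begin{theorem}[Ikeda \cite{Ik}, Kohnen \cite{Ko}]\label{thm:IK}
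For every $g\in S^+_{k+1/2}(4)$ there is a form $I_{n,k}(g)\in S_{k+n}(\Sp_{2n}(\ZZ))$ with parameter $c_g$.
\end{theorem}

We shall prove the converse in the precise form of \cite[Main Theorem]{Ya}.

\begin{theorem}\label{thm:main}
Let $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ have a parameter $c$. Then $F=I_{n,k}(g)$ for a form $g\in S^+_{k+1/2}(4)$ which is related to $c$ as follows.
\begin{enumerate}
\item For $n\equiv0,1,3\pmod4$ we have $c=c_g$ on $\frkD_k$.
\item For $n\equiv2\pmod4$ we have $c(m)=c_g(m)$ for all non-square $m\in\frkD_k$, and
\[c(f^2)=c_g(f^2)+(c(1)-c_g(1))f^k\qquad(f=1,2,\dots).\]
\end{enumerate}
\end{theorem}

\section{\bf Modular forms of half-integral weight}\label{sec:2}

We follow the conventions of \cite{Sh}. Thus $j(\gamma,\tau)$ is the automorphy factor of $\sum_{r\in\ZZ}q^{r^2}$ on $\Gamma_0(4)$, and $S_{k+1/2}(4N,\chi)$ is the space of cusp forms on $\Gamma_0(4N)$ with factor $\chi(d)j(\gamma,\tau)^{2k+1}$, where $d$ is the lower right entry of $\gamma$. The sum of these spaces over $\chi$ is $S_{k+1/2}(\Gamma_1(4N))$. We omit $\chi$ when it is trivial. The plus space $S^+_{k+1/2}(4N)$ consists of the forms in $S_{k+1/2}(4N)$ whose coefficients are supported on $\frkD_k$.

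On formal $q$-series we define
\[\sum b(m)q^m\Big|U(\ell^2)=\sum b(\ell^2m)q^m,\qquad R_\ell=U(\ell^2)-\ell^k.\]
These operators commute with each other. If $\ell|N$, they preserve $S_{k+1/2}(4N)$ by \cite[Proposition 1.5]{Sh}. If $\ell$ is also odd, they clearly preserve the plus space.

\begin{theorem}[Shimura, Niwa, Cipra \cite{Sh,Ni,Ci}]\label{thm:Sh}
Let $g\in S_{k+1/2}(4N,\chi)$, let $m\geq1$ be square-free, and put
\[\chi'(d)=\chi(d)\leg{(-1)^km}{d},\qquad b(t)=\sum_{d|t}\chi'(d)d^{k-1}c_g(mt^2/d^2).\]
If $k\geq2$ or $N$ is square-free, then $\sum_{t\geq1}b(t)q^t$ is a cusp form of weight $2k$ on $\Gamma_1(2N)$.
\end{theorem}

For $k=1$ the usual hypothesis (see \cite[Theorem 3.14]{On}) is that $g$ be orthogonal to the series $\sum_r\psi(r)rq^{tr^2}$, where $\psi$ is an odd primitive character of conductor $f$ and $tf^2|N$. There are no such series when $N$ is square-free.

\begin{lemma}\label{lem:growth}
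Suppose that $k\geq2$ or $N$ is square-free. For every $g\in S_{k+1/2}(\Gamma_1(4N))$ and every $m\geq1$ we have $c_g(mt^2)=o(t^k)$ as $t\to\infty$. In particular, if $g|R_\ell=0$ for some $\ell$, then $g=0$.
\end{lemma}

\begin{proof}
We may assume that $g$ has a character and that $m$ is square-free. Rankin's estimate \cite{Ra} for cusp forms of weight $2k$ gives $b(t)=O(t^{k-1/5})$. By M\"obius inversion,
\[c_g(mt^2)=\sum_{d|t}\mu(d)\chi'(d)d^{k-1}b(t/d)=O\Bigl(t^{k-1/5}\sum_{d|t}1\Bigr)=o(t^k).\]
If $g|R_\ell=0$, then $c_g(m)=\ell^{-kr}c_g(m\ell^{2r})$ for all $m$ and $r$, and we let $r\to\infty$.
\end{proof}

The next proposition will produce the form $g$ of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:glue}
Let $C$ be a formal $q$-series such that $C|R_\ell\in S^+_{k+1/2}(4\ell)$ for $\ell=3,5$. Then there is $g\in S^+_{k+1/2}(4)$ with
\[(C-g)|R_3=(C-g)|R_5=0.\]
\end{proposition}

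\begin{proof}
By Lemma \ref{lem:growth}, $R_\ell$ is an injective endomorphism of the finite-dimensional space $S^+_{k+1/2}(4\ell)$. Hence $C|R_\ell=g_\ell|R_\ell$ for some $g_\ell$ in this space. Now
\[(g_3-g_5)|R_3R_5=C|R_3R_5-C|R_5R_3=0.\]
Both $R_3$ and $R_5$ are injective endomorphisms of $S^+_{k+1/2}(60)$, so $g_3=g_5$. This form $g$ is modular for $\Gamma_0(12)$ and for $\Gamma_0(20)$. These two groups generate $\Gamma_0(4)$, since the latter is generated by $-1$, $\sm1101$ and $\sm1041=\sm10{12}1^2\sm10{20}1^{-1}$.
\end{proof}

\section{\bf Fourier--Jacobi coefficients}\label{sec:3}

Let $S$ be a positive definite even matrix of size $2n-1$. Its determinant is even, say $\det S=2N$. Let $u$ be its leading principal minor of size $2n-2$ (so $u=1$ if $n=1$), and put $\delta=(-1)^{n-1}u$. Put $L=\ZZ^{2n-1}$ and $L^*=S^{-1}L$. The elements of $T^+_{2n}$ with upper left block $S/2$ are the matrices
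\[h_{a,\alpha}=\frac12\begin{pmatrix}S&S\alpha\\{}^t\alpha S&2a\end{pmatrix}\qquad(\alpha\in L^*,\ a\in\ZZ,\ a>S[\alpha]/2),\]
and $D_{h_{a,\alpha}}=4N(a-S[\alpha]/2)$. For $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ put
\[F_\alpha(\tau)=\sum_ac_F(h_{a,\alpha})q^{a-S[\alpha]/2}.\]
This depends only on the class of $\alpha$ in $L^*/L$. The following lemma is standard; for $n=1$ see \cite[\S5]{EZ}.

\begin{lemma}\label{lem:theta}
Each $F_\alpha(4N\tau)$ lies in $S_{k+1/2}(\Gamma_1(16N^2))$, and
\[\sum_{\alpha\in L^*/L}F_\alpha(4N\tau)\in S_{k+1/2}(4N).\]
\end{lemma}

\begin{proof}
The Fourier--Jacobi coefficient of $F$ at $S/2$ is the Jacobi form
\[\sum_{\alpha\in L^*/L}F_\alpha(\tau)\sum_{x\in\alpha+L}q^{S[x]/2}\bfe(S(x,w))\]
of even weight $k+n$, and the level of $S$ divides $4N$. The transformation laws of theta series (\cite[\S2]{Sh}, \cite[Proposition 1.6]{Sn}) therefore give
\begin{align}
F_\alpha(-1/\tau)&=\kappa\,\tau^{k+1/2}\sum_{\beta\in L^*/L}\bfe(S(\alpha,\beta))F_\beta(\tau),\label{eq:inv}\\
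F_\alpha(\gamma\tau)&=\leg{4N}{d}j(\gamma,\tau)^{2k+1}F_\alpha(\tau).\label{eq:gam}
\end{align}
Here $\kappa$ is a non-zero constant. Formula (\ref{eq:gam}) holds for $\gamma\in\Gamma(4N)$, and for all $\gamma\in\Gamma_0(4N)$ if $\alpha=0$. The span of the $F_\alpha$ is stable under $\tau\mapsto\tau+1$ and under the inversion (\ref{eq:inv}), so they vanish at every cusp.

The first assertion follows from (\ref{eq:gam}), because conjugation by $\diag(4N,1)$ carries $\Gamma_1(16N^2)$ into $\Gamma(4N)$. By (\ref{eq:inv}), the sum in the second assertion is a constant multiple of $\tau^{-k-1/2}F_0(-1/(4N\tau))$, the Fricke transform of $F_0$. The Fricke involution maps $S_{k+1/2}(4N,\leg{4N}{\cdot})$ to $S_{k+1/2}(4N)$ by \cite[Proposition 1.4]{Sh}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $h=h_{a,\alpha}$ and $1\leq\mu\leq e=\ord_\ell\frkf_h$.
\begin{enumerate}
\item If $\ell\nmid N$, then $\phi(\ell^\mu;h)=0$.
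\item If $\ell=N$ and $\leg\delta\ell=-1$, then $\phi(\ell;h)=-\ell$, and $\phi(\ell^\mu;h)=0$ for $\mu\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L\otimes\ZZ_\ell=K\perp\ZZ_\ell v$ with $K$ unimodular. In case (1) this comes from a Jordan splitting, and in case (2) we let $K$ be spanned by the first $2n-2$ basis vectors. Then $A=Q(v)$ has valuation $0$ in case (1) and $1$ in case (2). Since $K$ is unimodular, $\ZZ_\ell^{2n}=K\perp P$ with a binary lattice $P\ni v$, and the integral lattices containing $\ZZ_\ell^{2n}$ are the $K\perp P'$ with $P'\supset P$ integral. The unit $(-1)^{n-1}\det K$ is congruent to $1$ modulo $4\ZZ_\ell$. Hence $P$ has discriminant $\ell^{2e}\Delta$, where $\Delta$ is the discriminant of the maximal order $\calo$ of a quadratic \'etale $\QQ_\ell$-algebra $E$.

Let $P'\supset P$ be integral of index $\ell^i$, with $0\leq i<e$. As $\ell^2\nmid A$, the vector $v$ is primitive in $P'$. So in a suitable basis $Q$ is given on $P'$ by
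\[Ax^2+Bxy+A'y^2,\qquad B^2-4AA'=\ell^{2(e-i)}\Delta.\]
In case (1) this form is, modulo $\ell$, a non-zero multiple of the square of a linear form. Thus $s=1$. In case (2) we have $\ell|B$. The number $4AA'/\ell^2=(B/\ell)^2-\ell^{2(e-i-1)}\Delta$ is then integral, and is not $2$ modulo $4$ if $\ell=2$. Hence $\ell|A'$, so that $s=2$ and $\eta=\leg\delta\ell=-1$. Therefore $H_\ell(K\perp P';X)$ equals
\[H(X)=\begin{cases}1&\text{in case (1),}\\1-\ell^{1/2}X&\text{in case (2).}\end{cases}\]

It remains to count the lattices $P'$. We have just seen that $A^{-1}Q$ is integral on $P'$ in both cases. Identify $P\otimes\QQ_\ell$ with $E$ so that $v=1$ and $A^{-1}Q$ is the norm. A lattice which contains $1$ and has integral norm also has integral trace, so it is one of the orders $\calo_r=\ZZ_\ell+\ell^r\calo$. Comparing discriminants gives $P=\calo_r$ with $r=e-\ord_\ell A\geq e-1$. For each $i<e$ there is thus exactly one $P'$, namely $\calo_{r-i}$. The right side of (\ref{eq:phi}) is therefore $(1-X^{2e})H(X)$, which is $H(X)$ modulo $X^{e+1}$.
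\end{proof}

We now choose $S$. The auxiliary prime below plays the same role as in Dirichlet's proof of the three-square theorem.

\begin{lemma}\label{lem:S}
If $n\equiv0,1\pmod4$, there is $S$ with $N=1$ and $\delta\equiv1\pmod4$. If $n\equiv2,3\pmod4$, then for every prime $p$ there is $S$ with $N=p$, $\delta\equiv1\pmod4$ and $\leg\delta p=-1$.
\end{lemma}

\begin{proof}
Replacing $S$ by $E_8\oplus S$ raises $n$ by $4$ and changes neither $N$ nor $\delta$, so we may assume $n\leq4$. For $n=1$ take $S=(2)$. For $n=4$ take the Cartan matrix $E_7$ with upper left block $E_6$, so that $\delta=-3$.

For $n=2,3$ choose a prime $u\equiv2n-1\pmod8$ with $\leg pu=-1$. This is possible by Dirichlet's theorem, the second condition being automatic for $p=2$. Then $\delta=(-1)^{n-1}u\equiv1\pmod4$, and $\leg\delta p=-1$ by quadratic reciprocity. Since $\leg{1-n}{u}=-1$, there are integers $b$ and $y$ with $(n-1)b^2+p=uy$. Take
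\[S=\begin{pmatrix}2&1&0\\1&\frac{u+1}2&b\\0&b&2y\end{pmatrix}
\quad\text{or}\quad
S=\begin{pmatrix}2&1&0&0&0\\1&2&1&0&0\\0&1&2&1&0\\0&0&1&\frac{u+3}4&b\\0&0&0&b&2y\end{pmatrix}\]
according as $n=2$ or $3$. These matrices are even, and their leading principal minors are $2,u,2p$ and $2,3,4,u,2p$.
\end{proof}

\begin{proposition}\label{prop:G}
Let $F\in S_{k+n}(\Sp_{2n}(\ZZ))$ have a parameter $c$.
\begin{enumerate}
\item If $n\equiv0,1\pmod4$, then $\sum_{m\in\frkD_k}c(m)q^m\in S^+_{k+1/2}(4)$.
\item If $n\equiv2,3\pmod4$, then for every prime $p$ the series
\[G_p(c)=\sum_{m\in\frkD_k}(1-\epsilon_p(m))\bigl(c(m)-p^kc(p^{-2}m)\bigr)q^m\]
lies in $S^+_{k+1/2}(4p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $S$ as in Lemma \ref{lem:S}. By Lemma \ref{lem:theta} it is enough to identify the series in question with $\sum_\alpha F_\alpha(4N\tau)$. If $h=h_{a,\alpha}$ and $D_h=m$, then (\ref{eq:maass}) and Lemma \ref{lem:local} show that $c_F(h)$ equals $c(m)$ in case (1) and $c(m)-p^kc(p^{-2}m)$ in case (2).

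Let $\beta$ be the last column of $S^{-1}$. Its last entry and $S[\beta]$ are both equal to $u/2N$. As $u$ is prime to $2N$, the vector $\beta$ generates $L^*/L$. For $\alpha=r\beta$ we have $D_{h_{a,\alpha}}=4Na-ur^2$. So the number of classes $\alpha$ which contribute a term $q^m$ is the number of $r$ modulo $2N$ with
\[\delta r^2\equiv(-1)^km\pmod{4N}.\]
This number is $0$ unless $m\in\frkD_k$. For $m\in\frkD_k$ it is $1$ in case (1), and $1+\leg\delta p\epsilon_p(m)=1-\epsilon_p(m)$ in case (2), including when $p=2$.
\end{proof}

\section{\bf Proof of Main Theorem}\label{sec:4}

For $n\equiv0,1\pmod4$, Theorem \ref{thm:main} is Proposition \ref{prop:G} (1). From now on let $n\equiv2,3\pmod4$.

We first construct $g$. Put $C=\sum_{m\in\frkD_k}c(m)q^m$. Since $\epsilon_\ell(\ell^2m)=0$, Proposition \ref{prop:G} (2) gives
\[C|R_\ell=G_\ell(c)|U(\ell^2)\in S^+_{k+1/2}(4\ell)\qquad(\ell=3,5).\]
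Let $g\in S^+_{k+1/2}(4)$ be the form supplied by Proposition \ref{prop:glue}. By Theorem \ref{thm:IK}, $F'=F-I_{n,k}(g)$ is a cusp form with parameter $c'=c-c_g$. By the choice of $g$, we have $c'(\ell^2m)=\ell^kc'(m)$ for $\ell=3,5$ and all integers $m\geq1$.

Next we determine $c'$. Given a prime $p$, choose $\ell\in\{3,5\}$ different from $p$. Replacing $m$ by $\ell^2m$ leaves $\epsilon_p(m)$ unchanged and multiplies both $c'(m)$ and $c'(p^{-2}m)$ by $\ell^k$. Hence $G_p(c')|R_\ell=0$. But $G_p(c')\in S^+_{k+1/2}(4p)$ by Proposition \ref{prop:G} (2), so $G_p(c')=0$ by Lemma \ref{lem:growth}. Its coefficient at $p^2m$ is $c'(p^2m)-p^kc'(m)$ for $m\in\frkD_k$. As $p$ is arbitrary,
\begin{equation}\label{eq:hom}
c'(t^2m)=t^kc'(m)\qquad(m\in\frkD_k,\ t=1,2,\dots).
\end{equation}
If $m\in\frkD_k$ and $(-1)^km$ is not a square, there is a prime $p$ with $\epsilon_p(m)=-1$. The coefficient of $G_p(c')$ at $m$ is then $2c'(m)$, so $c'(m)=0$.

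If $n\equiv3\pmod4$, then $(-1)^km$ is always negative. Thus $c'=0$ and $F'=0$, as required. If $n\equiv2\pmod4$, then $c'$ vanishes at the non-squares, and $c'(f^2)=f^kc'(1)$ by (\ref{eq:hom}). These are the formulas in Theorem \ref{thm:main} (2).

Finally we show that $F'=0$ when $n\equiv2\pmod4$. In this case $k\geq2$. Let $h\in T^+_{2n}$ be arbitrary, and write $h=h_{a,\alpha}$, where $S/2$ is now the upper left block of $h$ and $\det S=2N$. For a positive integer $t\equiv1\pmod{2N}$ put
\[h_t=h[\diag(1,\dots,1,t)]=h_{t^2a,t\alpha}.\]
Then $D_{h_t}=t^2D_h$ and $\frkf_{h_t}=t\frkf_h$. By Lemma \ref{lem:local} (1), only those $d$ whose prime factors divide $N$ contribute to (\ref{eq:maass}) for $h$ or for $h_t$. At such primes $t$ is a unit, so $h$ and $h_t$ are locally equivalent. The two sums therefore involve the same $d$ and the same values of $\phi$, and (\ref{eq:hom}) gives
\[c_{F'}(h_t)=t^kc_{F'}(h).\]
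Since $t\alpha\equiv\alpha\pmod L$, the left side is the coefficient of $F'_\alpha(4N\tau)$ at $t^2D_h$. It is $o(t^k)$ by Lemmas \ref{lem:theta} and \ref{lem:growth}. Hence $c_{F'}(h)=0$, and $F=I_{n,k}(g)$. \qed

\end{document}
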